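\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Var{\operatorname{Var}}

\title{On Minkowski billiards whose reflection law is almost projective, or projective at finitely many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A convex body $T\subset\rr^n$ defines a reflection law, that of the $T$-billiard. A.~Glutsyuk, and then A.~Glutsyuk and V.~Matveev, proved that if this law is projective at every boundary point of a convex table, then $T$ is an ellipsoid. We weaken the hypothesis in two ways and assume no regularity of $T$. First, if the law is $\eps$-close to a projective one, then the Banach--Mazur distance from $T$ to a ball is at most $n^{C\eps}$, with an absolute constant $C$. Up to the value of $C$, this is optimal for all $n\ge2$ and $\eps\in[0,1]$. Second, we determine all sets of boundary points at which projectivity forces $T$ to be an ellipsoid. The least possible number of points is $n+2$, and for $n\ge5$ any $n+2$ points with conormals in general position suffice. For $n\ge3$ every such set gives a stability estimate that is linear in $\eps$. In the plane this is false in general, but it holds for almost every choice of seven directions. We deduce corresponding results for Finsler billiards.
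\end{abstract}

\tableofcontents

\section{Minkowski billiards with almost projective reflection law. Introduction and main results}

Let $\rr^n_q$ and $\rr^n_p$, $n\ge2$, be dual spaces. A \emph{convex body} is a compact convex set with non-empty interior. Take a convex body $K\subset\rr^n_q$ with $C^1$-smooth boundary, the table, and a convex body $T\subset\rr^n_p$. The characteristics of $\partial(K\times T)$ project to broken lines in $K$, the orbits of the \emph{$T$-billiard}. For centrally symmetric $T$ this is the Minkowski billiard of E.~Gutkin and S.~Tabachnikov \cite{gt}. For its role in symplectic and convex geometry see \cite{ako}.

The reflection at a point $q\in\partial K$ depends only on $T$ and on the exterior conormal $\xi\in\rr^n_p$ to $\partial K$ at $q$. Every direction of $\xi$ occurs. We therefore state everything in terms of $\xi$.

\begin{definition}
Non-zero vectors $u,v\in\rr^n_q$ form a \emph{$\xi$-pair} $(u,v)$ if they are exterior normals to $T$ at points $p,p'\in\partial T$ with $p-p'=t\xi$, $t>0$. The $T$-billiard reflects the incoming direction $u$ to the outgoing direction $v$.
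\end{definition}

If $T$ is strictly convex and $C^1$-smooth, the direction of $u$ determines that of $v$. Otherwise the law is multivalued, and we keep all its branches.

\begin{definition}[see \cite{tab}]
A \emph{projective reflection} with conormal $\xi$ is a linear involution
$$A=A_{\xi,N}:\ u\mapsto u-2\la\xi,u\ra N,\qquad \la\xi,N\ra=1.$$
If a Euclidean structure is given, the orthogonal reflection along $\xi$ is denoted by $S_\xi$.
\end{definition}

A.~Glutsyuk \cite{glu} proved that if $\partial T$ is $C^6$-smooth and positively curved, and the $T$-billiard law is projective for every $\xi$, then $T$ is an ellipsoid. A.~Glutsyuk and V.~Matveev \cite{gm} extended this to strictly convex $C^1$-smooth bodies. They also proved local versions, for germs of hypersurfaces. All these theorems require \emph{exact} projectivity for an \emph{open set} of conormals. Our purpose is to remove both requirements from the global theorem, with optimal bounds. We do not treat germs.

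The results are stated in Subsections 1.1 and 1.2, and applied to Finsler metrics in Subsection 1.3.

\subsection{Main results. The optimal stability estimate}

Let $h(u)=\max_{p\in T}\la p,u\ra$ be the support function of $T$, and set $D=\frac12(T-T)$. We denote by $\|\cdot\|$ both the norm on $\rr^n_p$ with unit ball $D$ and the dual norm $\|u\|=\frac12(h(u)+h(-u))$ on $\rr^n_q$. Set $\hat u=u/\|u\|$.

\begin{definition}
A projective reflection $A$ with conormal $\xi$ is \emph{$\eps$-admissible} if $\|\widehat{Au}-\hat v\|\le\eps$ for all $\xi$-pairs $(u,v)$. The \emph{defect} $\eps_\xi(T)$ is the infimum of the numbers $\eps$ for which such an $A$ exists. For a set $\Sigma$ of conormals put $\eps_\Sigma(T)=\sup_{\xi\in\Sigma}\eps_\xi(T)$. The supremum over all $\xi$ is denoted by $\eps(T)$.
\end{definition}

The defect is affinely invariant: $\eps_{L\xi}(LT+z)=\eps_\xi(T)$. Let $d(T)$ be the Banach--Mazur distance from $T$ to a ball, that is, the least $\lambda$ such that $E\subset T-z\subset\lambda E$ for some point $z$ and some ellipsoid $E$ centered at the origin.

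\begin{theorem}\label{tA}
There are absolute constants $C,c>0$ with the following properties.

1) Every convex body $T\subset\rr^n$, $n\ge2$, satisfies
$$d(T)\le n^{C\eps(T)}.$$

2) For every $n\ge2$ and $\eps\in[0,1]$ there is a centrally symmetric, strictly convex, $C^2$-smooth body $T\subset\rr^n$ with $\eps(T)\le\eps$ and $d(T)\ge n^{c\eps}$.
\end{theorem}

\noindent\textbf{Addendum to Theorem \ref{tA}.} {\it There is a Euclidean structure in which all the standard reflections $S_\xi$ are $C\eps(T)\log n$-admissible.}
\medskip

The case $\eps(T)=0$ is the global theorem of \cite{glu,gm}. Stability estimates for classical characterizations of ellipsoids in a fixed dimension were obtained by H.~Groemer \cite{groemer} and P.~Gruber \cite{gruber}.

\subsection{Main results. Finitely many reflection points}

\begin{definition}
A set $\Sigma\subset\rr^n_p\setminus\{0\}$ is \emph{exceptional} if one of the following holds:

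(a) $\Sigma\subset V_1\cup V_2$ for some splitting $\rr^n=V_1\oplus V_2$ into non-zero subspaces;

(b) in some Euclidean structure the reflections $S_\xi$, $\xi\in\Sigma$, generate a finite group.
\end{definition}

\begin{theorem}\label{tB}
If $\Sigma$ is not exceptional, then every convex body with $\eps_\Sigma(T)=0$ is an ellipsoid. If $\Sigma$ is exceptional, then there is a centrally symmetric, positively curved, $C^\infty$-smooth body with $\eps_\Sigma(T)=0$ that is not an ellipsoid.
\end{theorem}

Vectors are \emph{in general position} if any $n$ of them are linearly independent.

\begin{proposition}\label{count}
Every set of at most $n+1$ vectors is exceptional. Let $\Sigma$ consist of $n+2$ vectors in general position.

1) If $n\ge5$, then $\Sigma$ is not exceptional.

2) If $n=3,4$, the same holds outside finitely many projective equivalence classes.

3) If $n=2$, the same holds whenever the cross-ratio of the four directions is transcendental.
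\end{proposition}

Thus, on any table, projectivity at $n+2$ suitable points implies that the billiard is Euclidean, and $n+1$ points never suffice. If the Euclidean structure is known in advance, $n+1$ reflections can force a body to be a ball, see \cite{bcd,bgg}. In our problem the structure is unknown.

Theorem \ref{tB} combines an idea of \cite{gm} with a theorem of M.~Eaton and M.~Perlman \cite{ep}. The next theorem lies deeper. We call $T$ \emph{$\rho$-round} if it contains a ball of some radius $r$ and lies in a ball of radius $\rho r$.

\begin{theorem}\label{tC}
Let $n\ge3$, $\rho\ge1$, and let $\Sigma$ be a non-exceptional set. Then every $\rho$-round convex body satisfies
\begin{equation}\label{lin}
\log d(T)\le C(\Sigma,\rho)\,\eps_\Sigma(T).
\end{equation}
\end{theorem}

No Diophantine condition is imposed on $\Sigma$. The linear order is optimal by Statement 2) of Theorem \ref{tA}. For finite $\Sigma$ the constant has to depend on $\rho$, see Remark \ref{usc}. In the plane the answer does depend on arithmetic.

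\begin{theorem}\label{tD}
Let $n=2$, and let $\Sigma$ be an $m$-tuple of directions, $m\ge4$.

1) If $m\ge7$, then (\ref{lin}) holds for Lebesgue almost every $\Sigma$ and all $\rho$. If $m=4,5,6$, the same is true with $\eps_\Sigma(T)^\beta$ in place of $\eps_\Sigma(T)$, for every $0<\beta<2(m-3)/m$.

2) For a residual set of $m$-tuples, $\Sigma$ is not exceptional, but no estimate $\log d(T)\le C\eps_\Sigma(T)^\beta$ with $\beta>0$ holds for all $2$-round bodies.
\end{theorem}

We do not know whether the number seven and the exponents for $m=4,5$ are optimal.

\subsection{Applications to Finsler billiards}

Let $F$ be a continuous Finsler metric on an $n$-manifold $M$, not necessarily reversible. Then $F(x,\cdot)$ is the support function of a convex body $T_x$ in the cotangent space at $x$. The Finsler reflection \cite{gt} in the hyperplane $\ker\xi$ is the $T_x$-billiard reflection. It was shown in \cite{glu} that a smooth reversible metric with projective reflection in all hyperplanes is Riemannian.

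\begin{corollary}
1) Suppose that at each point the reflection is projective for a non-exceptional set of hyperplanes. For $n\ge5$ one may take the tangent hyperplanes of any $n+2$ foliations in general position. Then $F$ is a Randers metric, that is, a Riemannian norm plus a one-form. If $F$ is reversible, it is Riemannian.

2) If $F$ is reversible and $\eps(T_x)\le\eps$ for all $x$, then there is a continuous Riemannian metric $g$ with $\sqrt g\le F\le n^{C\eps}\sqrt g$.
\end{corollary}

\begin{proof}
In 1), each $T_x$ is an ellipsoid by Theorem \ref{tB}, and its support function has the stated form. This also gives 2) for $\eps=0$. For $\eps>0$, Theorem \ref{tA} with a larger $C$ gives at each point a form $g$ for which both inequalities are strict. They persist in a neighborhood. After squaring they are linear in $g$, so the local forms can be glued by a partition of unity.
\end{proof}

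\section{From almost projective reflections to almost symmetries}

It is shown in \cite{gm} that an exactly projective reflection gives an affine symmetry of $T$, which is orthogonal for the inertia form of $T$. Here we prove a quantitative version. The constants in Lemmas \ref{l1}--\ref{l3} do not depend on the dimension.

We use two elementary inequalities. First, $\|\hat a-\hat b\|\le2\|a-b\|/\|b\|$. Second, if $\|\xi\|=1$, $\la\xi,a\ra=\la\xi,b\ra=1$ and $\|\hat a-\hat b\|\le\eps$, then
\begin{equation}\label{ab}
\Big|\frac1{\|a\|}-\frac1{\|b\|}\Big|\le\eps,\qquad \|a-b\|\le2\eps\|a\|\,\|b\|.
\end{equation}
The first part of (\ref{ab}) follows by pairing $\hat a-\hat b$ with $\xi$. The second follows from it, since $a-b=\|a\|(\hat a-\hat b)+(\|a\|-\|b\|)\hat b$ and $\|b\|\ge1$.

\begin{lemma}\label{l1}
Let $\|\xi\|=1$, and let $A=A_{\xi,N}$ be $\eps$-admissible, $\eps\le\frac1{100}$. Then $\|N-w\|\le2\eps$ for every $w$ with $\|w\|=\la\xi,w\ra=1$. In particular, $\|A\|\le4$.
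\end{lemma}

\begin{proof}
Since $2\xi\in T-T$, the body $T$ contains a chord $[o-\xi,o+\xi]$. One has $\la2\xi,w\ra=2=h(w)+h(-w)$. Hence $\pm w$ are exterior normals at $o\pm\xi$, and $(w,-w)$ is a $\xi$-pair. Apply (\ref{ab}) to $a=-Aw=2N-w$ and $b=w$. This gives $\|a\|\le(1-\eps)^{-1}$ and $2\|N-w\|\le2\eps\|a\|$.
\end{proof}

\begin{lemma}\label{l2}
Let $\eps(T)<\frac1{100}$, $\|\xi\|=1$ and $[o-\xi,o+\xi]\subset T$. Then $\frac1{20}D\subset T-o\subset2D$.
\end{lemma}

\begin{proof}
Let $o=0$. Then $T\subset T-T=2D$. Let $p\in\partial T$ have the least norm $\eta$, and suppose that $\eta<\frac1{20}$. Let $v$ be a unit exterior normal at $p$. Then $|\la\xi,v\ra|\le h(v)\le\eta$. Take $w$ as in Lemma \ref{l1} and set $\xi'=(\xi-p)/\|\xi-p\|$. Then $(w,v)$ is a $\xi'$-pair, and
$$\la\xi',w\ra\ge\frac{1-\eta}{1+\eta}>0.9,\qquad|\la\xi',v\ra|\le\frac{2\eta}{1-\eta}<0.11.$$
Let $A'$ be $\frac1{100}$-admissible for $\xi'$. Then $|\la\xi',\widehat{A'w}\ra|=\la\xi',w\ra/\|A'w\|>0.9/4$, by Lemma \ref{l1}. This exceeds $0.11+0.01$, which contradicts admissibility.
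\end{proof}

Now let $\kappa D\subset T$, $\kappa>0$, $\|\xi\|=1$, and let $A=A_{\xi,N}$ be $\eps$-admissible with $\|A\|\le M$. Write points as $x+t\xi$, where $x\in H:=\{\la\cdot,N\ra=0\}$. The adjoint map $A^*$ changes the sign of $t$. One has
$$T=\{x+t\xi:\ x\in\Omega,\ -f_-(x)\le t\le f_+(x)\}.$$
Here $\Omega\subset H$ is a convex body, and $f_\pm$ are concave and upper semicontinuous. Both $\Omega$ and $f_\pm$ are bounded in terms of $M$, since $T\subset2D$. Set $\tau=f_+-f_-$. For $x$ in the interior of $\Omega$ choose exterior normals $u_\pm(x)$ at the points $x\pm f_\pm(x)\xi$ so that $\la\xi,u_\pm\ra=\pm1$.

\begin{lemma}\label{l3}
The following statements hold with $C=C(\kappa,M)$.

1) Let $x$ be an interior point of $\Omega$ at which $f_\pm$ are differentiable along $e\in H$. Then $|\partial_e\tau(x)|\le C\eps\|e\|\,\|u_+(x)\|\,\|u_-(x)\|$.

2) Let $u$ be an exterior normal at $x\pm f_\pm(x)\xi$, $x\in\Omega$, with $\la\xi,u\ra=\pm\theta$, $\theta>0$. Then for $0\le s_0<1$
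\begin{align}
h(u)-h(Au)&\le\pm\theta\tau(x),\label{e1}\\
\theta\,|\tau(x)-\tau(s_0x)|&\le C\eps\|u\|\max_{s_0\le s\le1}|f_\mp(sx)|.\label{e2}
\end{align}

3) If $\tau(0)=0$, then $|h(Au)-h(u)|\le C\eps\|u\|$ for all $u$.
\end{lemma}

\begin{proof}
1) One has $\partial_ef_\pm=-\la e,u_\pm\ra$ and $\la e,Au_+\ra=\la e,u_+\ra$. Hence $\partial_e\tau=\la e,u_--Au_+\ra$. Apply (\ref{ab}) to $-Au_+$ and $-u_-$.

2) We treat the upper sign, the other case being symmetric, and scale $u$ so that $\theta=1$. Inequality (\ref{e1}) follows from
$$h(Au)\ge\la x-f_-(x)\xi,Au\ra=\la x+f_-(x)\xi,u\ra=h(u)-\tau(x).$$
The functions $\phi_\pm(s)=f_\pm(sx)$ are concave and continuous on $[0,1]$, hence absolutely continuous. For almost every $s$,
$$a_\pm(s):=\phi_\pm(s)-s\phi_\pm'(s)=h(u_\pm(sx))\ge\kappa\|u_\pm(sx)\|.$$
Therefore $|\phi_+'-\phi_-'|\le C\eps a_+a_-$, by 1).

Next, $\phi_+(s)\le h(u)-s\la x,u\ra$, with equality at $s=1$. By concavity $\phi_+'\ge-\la x,u\ra$. These two inequalities give $a_+(s)\le h(u)\le2\|u\|$. Integration by parts gives
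$$\int_{s_0}^1a_-\,ds=2\int_{s_0}^1\phi_-\,ds+s_0\phi_-(s_0)-\phi_-(1)\le4\max_{[s_0,1]}|\phi_-|.$$
This proves (\ref{e2}).

3) Statement 2) with $s_0=0$ gives $h(u)-h(Au)\le C\eps\|u\|$ when $\la\xi,u\ra\ne0$. Otherwise $Au=u$. To get the opposite inequality, replace $u$ by $Au$.
\end{proof}

We denote the Euclidean norm by $|\cdot|$ and its unit ball by $B$. A body is \emph{normalized} if the uniform measure on it has mean zero and identity covariance matrix. Every body has a normalized affine image, and a normalized body satisfies $B\subset T\subset(n+1)B$, see \cite[theorem 4.1]{kls}. It follows that a $\rho$-round body is normalized by a map whose linear part lies, up to a scalar factor, in a compact set $\mathcal L\subset SL_n(\rr)$ depending only on $n$ and $\rho$.

\begin{lemma}\label{l4}
Let $T$ be normalized, $|\xi|=1$, $A=A_{\xi,N}$, $|A|\le M$. Suppose that
$$|h(Au)-h(u)-\la z,u\ra|\le\eta|u|\quad\text{for all }u.$$
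Then $|z|+|N-\xi|\le C\eta$, where $C=C(n,M)$. Consequently $|h(Su)-h(u)|\le C\eta|u|$ for $S=S_\xi$ and for $S=S_N$.
\end{lemma}

\begin{proof}
We may assume that $\eta\le1$. The bodies $A^*T$ and $T+z$ have equal volumes, lie in a fixed ball, and are at Hausdorff distance at most $\eta$. So their symmetric difference has volume $O(\eta)$. Hence their centroids $0$ and $z$ differ by $O(\eta)$, and so do their covariance forms $|Au|^2$ and $|u|^2$. For every unit vector $e\perp\xi$ we get
\begin{equation}\label{off}
-2\la e,N\ra=\la Ae,A\xi\ra=O(\eta).
\end{equation}
Since $\la\xi,N\ra=1$, this means that $N=\xi+O(\eta)$.
\end{proof}

\begin{corollary}\label{c5}
Let $T$ be normalized, $\eps=\eps_\xi(T)$, and let $o$ be the midpoint of the chord through the origin parallel to $\xi$. Then, with $C=C(n)$, the reflection $S_\xi$ is $C\eps$-admissible, $|h(S_\xi u)-h(u)|\le C\eps|u|$, and $|o|\le C\eps$.
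\end{corollary}

\begin{proof}
It suffices to prove this for each $\eps>\eps_\xi(T)$, and it is trivial for $\eps>\frac1{100}$. Let $A$ be $\eps$-admissible. Since $2o\in T$ and $B\subset T$, one has $\frac12B\subset T-o$. Apply Lemma \ref{l1} and Statement 3) of Lemma \ref{l3} to $T-o$. As $A^*o=-o$, this gives the hypothesis of Lemma \ref{l4} with $z=-2o$ and $\eta=C\eps$. Thus $|o|+|A-S_\xi|\le C\eps$, and all three statements follow.
\end{proof}

\section{Proof of Theorem \ref{tA}}

\subsection{Plan of proof}

In this section all constants are absolute. John's theorem gives $d(T)\le n$, so for Statement 1) we may assume that $\eps(T)<\eps\le\eps_0$, with a small absolute $\eps_0$. It suffices to prove that $d(T)\le n^{C\eps}$.

We first show that all planar projections of $T$ are $O(\eps)$-close to ellipses. Then we pass from planes to the whole space at the cost of a factor $\log n$. The second step uses classical arguments: the Gaussian method of S.~Kwapie\'n \cite{kw} and of T.~Figiel, J.~Lindenstrauss and V.~Milman \cite{flm}, and the dyadic estimate for quasi-linear functions, see N.~Kalton \cite{kal}. Compare also \cite{passer}. We include the proofs.

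\subsection{Proof that planar projections are almost ellipses}

Let $\omega(u)=\frac12(h(u)-h(-u))$, so that $h=\|\cdot\|+\omega$.

\begin{proposition}\label{plane}
There is a number $M=e^{C\eps}$ such that for all $u,v$
\begin{gather}
M^{-1}\le\frac{\|u+v\|^2+\|u-v\|^2}{2(\|u\|^2+\|v\|^2)}\le M,\label{par}\\
|\omega(u+v)-\omega(u)-\omega(v)|\le C\eps(\|u\|+\|v\|).\label{ql}
\end{gather}
\end{proposition}

\begin{proof}
Fix a plane $E\subset\rr^n_q$. The restriction $h|_E$ is the support function of a planar projection of $T$. Normalize this projection. This amounts to choosing a Euclidean norm on $E$ and a linear function $l$ such that $h_E=h|_E-l$ is the support function of a normalized body. On $E$ one has $|u|\le\|u\|\le3|u|$.

Take any $w\in E$ with $\|w\|=1$, and choose $\xi$ with $\|\xi\|=\la\xi,w\ra=1$. Let $A$ be $\eps$-admissible for $\xi$, and let $[o-\xi,o+\xi]\subset T$. By Lemmas \ref{l1}--\ref{l3}, the support function $h_o$ of $T-o$ satisfies $|h_o(Au)-h_o(u)|\le C\eps\|u\|$. The function $h_o$ is $2$-Lipschitz and $\|A-A_{\xi,w}\|\le4\eps$. So the same estimate holds for $A_{\xi,w}$.

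The reflection $A_{\xi,w}$ preserves $E$ and has norm at most $3$. Lemma \ref{l4} in dimension two gives $|h_E(S_wu)-h_E(u)|\le C\eps|u|$. Any two distinct Euclidean unit vectors of $E$ are interchanged by some $S_w$. Therefore
$$h(u)=R|u|+l(u)+O(\eps|u|)\quad\text{on }E,$$
for some $R\in[1,3]$. The even and odd parts of this formula give (\ref{par}) and (\ref{ql}).
\end{proof}

\subsection{Proof that the body is almost an ellipsoid}

{\bf Claim 1.} {\it Let vectors $\pi(z)$, $z\in Z$, span $\rr^j$, and let $\alpha\le\beta$ be functions on $Z$. Suppose that every relation $\sum\lambda_i\pi(z_i)=0$ with at most $j+1$ terms satisfies}
$$\sum_{\lambda_i>0}\lambda_i\alpha(z_i)\le\sum_{\lambda_i<0}|\lambda_i|\beta(z_i).$$
{\it Then there is a linear function $l$ with $\alpha\le l\circ\pi\le\beta$.}

\begin{proof}
Each $z$ restricts $l$ to a closed slab. By Farkas' lemma, any $j+1$ of the slabs have a common point. By Helly's theorem, so does any finite family. Some $j$ of them have a compact intersection, so all of them have a common point.
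\end{proof}

Let $k$ be the least integer with $2^k\ge\frac12n(n+1)+1$. Then $k\le C\log n$. Let $Z$ be the unit sphere of $\|\cdot\|$.

If $X,Y$ are independent symmetric random vectors, then (\ref{par}) shows that $\mathbb E\|X+Y\|^2$ and $\mathbb E\|X\|^2+\mathbb E\|Y\|^2$ differ by a factor at most $M$. By induction on $k$, for at most $2^k$ vectors $x_i$ and independent standard Gaussian variables $g_i$,
$$M^{-k}\sum\|x_i\|^2\le\mathbb E\Big\|\sum g_ix_i\Big\|^2\le M^k\sum\|x_i\|^2.$$
The middle term depends only on the covariance $\sum x_i\otimes x_i$. Consider a relation $\sum\lambda_iu_i\otimes u_i=0$, $u_i\in Z$, with at most $2^k$ terms. Apply the above inequalities to the vectors $\sqrt{|\lambda_i|}\,u_i$, separately for positive and negative $\lambda_i$. We get $\sum_{\lambda_i>0}\lambda_i\le M^{2k}\sum_{\lambda_i<0}|\lambda_i|$. Claim 1 with $\pi(u)=u\otimes u$ now gives a quadratic form $Q$ with
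\begin{equation}\label{Q}
\|u\|^2\le Q(u)\le M^{2k}\|u\|^2.
\end{equation}

In the same way, (\ref{ql}) gives $|\omega(\sum x_i)-\sum\omega(x_i)|\le Ck\eps\sum\|x_i\|$ for at most $2^k$ vectors. The function $\omega$ is odd and homogeneous. So Claim 1 with $\pi(u)=u$ gives a linear function $l$ with $|\omega-l|\le\eta\|\cdot\|$, where $\eta=Ck\eps$.

If $\eta\le\frac12$, then a translate of $T$ lies between $(1-\eta)D$ and $(1+\eta)D$, and $d(T)\le M^ke^{4\eta}$. If $\eta>\frac12$, then Lemma \ref{l2} gives $d(T)\le40M^k\le M^ke^{8\eta}$. In both cases $d(T)\le n^{C\eps}$. Statement 1) is proved.

\begin{proof}[Proof of the Addendum]
We may assume that $\eps=2\eps(T)>0$ and that $\eta=\eps\log n$ is small. Set $|u|^2=Q(u)$. Let $A$ be $\eps$-admissible for $\xi$. The even part of the estimate for $h_o$ in the proof of Proposition \ref{plane} gives $\|Au\|=(1+O(\eps))\|u\|$. By (\ref{Q}), $|Au|=(1+O(\eta))|u|$. Polarization gives (\ref{off}), hence $|A-S_\xi|=O(\eta)$.
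\end{proof}

\subsection{Proof that the estimate is optimal}

Let $T$ be the unit ball of $\ell_r^n$, where $r=2+\eta$, $0\le\eta\le1$. It is well known that $d(T)=n^{1/2-1/r}\ge n^{\eta/6}$. It suffices to show that $\eps(T)\le C\eta$.

Set $j(a)=|a|^\eta a$, and let $J$ act by $j$ on each coordinate. For $x\in\partial T$, the vector $Jx$ is the exterior normal of unit dual norm. On $[-2,2]$ one has $|j(a)-a|\le2\eta$. By homogeneity,
$$|j(a+b)-j(a)-j(b)|\le6\eta\,(|a|^{r-1}+|b|^{r-1})\quad\text{for all }a,b\in\rr.$$
Hence for $x,\xi\in\partial T$ and $0\le s\le2$ one has, in the dual norm,
$$J(x-s\xi)=Jx-sJ\xi+O(\eta).$$
Let $x-t\xi\in\partial T$, $t>0$. Then
$$0=\frac{\|x\|^r-\|x-t\xi\|^r}r=\int_0^t\la\xi,J(x-s\xi)\ra\,ds=t\Big(\la\xi,Jx\ra-\frac t2+O(\eta)\Big).$$
Thus $J(x-t\xi)=Jx-2\la\xi,Jx\ra J\xi+O(\eta)$. So $A_{\xi,J\xi}$ is $C\eta$-admissible. Theorem \ref{tA} is proved.

\section{Proof of Theorem \ref{tB} and Proposition \ref{count}}

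We use the following theorem of Eaton and Perlman \cite{ep}: \emph{if the closure of a subgroup of $O(n)$ generated by reflections is infinite and irreducible, then it is equal to $O(n)$.} If a subspace $V$ is invariant under $S_\xi$, then $\xi\in V\cup V^\perp$. This gives the next statement.

\begin{lemma}\label{dense}
If $\Sigma$ is not exceptional, then in every Euclidean structure the reflections $S_\xi$, $\xi\in\Sigma$, generate a dense subgroup of $O(n)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $\Sigma$ be non-exceptional and $\eps_\Sigma(T)=0$. Choose the origin and the Euclidean structure so that $T$ is normalized. By Corollary \ref{c5}, $T$ is invariant under all $S_\xi$, $\xi\in\Sigma$. By Lemma \ref{dense}, it is a ball.

Let $\Sigma$ be exceptional. In case (a) choose a Euclidean structure with $V_1\perp V_2$. In case (b) take the one from the definition. There is an even smooth function $P\ge0$ on the unit sphere, $P\not\equiv0$, that is invariant under all $S_\xi$ and vanishes on an open set. In case (a) take a suitable function of the length of the projection to $V_1$. In case (b) take a sum of small bumps around a finite orbit and its antipode.

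For small $t>0$ the function $1+tP$ is the support function of a smooth positively curved body $T$. It is not analytic, so $T$ is not an ellipsoid. Each $S_\xi$ interchanges the endpoints of every chord parallel to $\xi$, together with their normals. Hence $\eps_\Sigma(T)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Suppose that $\Sigma$ has at most $n+1$ vectors and does not satisfy (a). Then it consists of a basis and one more vector, all of whose coordinates are non-zero. Up to rescaling the vectors, it is a linear image of the roots $e_i-e_{i+1}$, $i\in\zz/(n+1)\zz$, of the system $A_n$. So (b) holds.

Let now $\Sigma$ consist of $n+2$ vectors in general position. A proper subspace $V$ contains at most $\dim V$ of them, so (a) fails. If (b) holds, then the vectors are proportional to roots of an irreducible finite reflection group of rank $n$. We use the classification of these groups \cite{hum}. For $n=2$ the group is dihedral, so the cross-ratio is algebraic. For $n=3,4$ there are finitely many groups. This proves 2) and 3).

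For $n\ge5$ we may take the vectors in a root system $\Phi$ of type $A_n$, $B_n$, $D_n$, $E_6$, $E_7$ or $E_8$. The index in $\zz\Phi$ of the lattice spanned by $n$ independent roots is divisible only by bad primes. These lie in $\{2\}$ for the classical types, in $\{2,3\}$ for $E_6$ and $E_7$, and in $\{2,3,5\}$ for $E_8$; see \cite[chapter I, \S4]{ss}. Take $p=3$, $5$, $7$ respectively. Then $p\le n$, and the $n+2$ roots stay in general position in $\zz\Phi/p\zz\Phi=\mathbb F_p^n$.

Use $n$ of them as a basis, and let $a,b$ be the other two. General position means that all the coordinates $a_i,b_i$ are non-zero and that the $n$ ratios $a_i/b_i$ are distinct. Hence $n\le p-1$, a contradiction.
\end{proof}

\begin{remark}\label{usc}
If $T$ is strictly convex and $C^1$-smooth, then $\eps_\xi(T)$ is upper semicontinuous in $\xi$. Indeed, as $\xi_i\to\xi$, a limit of $\xi_i$-pairs of unit vectors is either a $\xi$-pair, or a pair $(u,u)$ with $\la\xi,u\ra=0$. In the latter case every $A_{\xi,N}$ fixes $u$.

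Now let $\Sigma$ be finite. Choose coordinates in which $\xi_1\ne0$ for all $\xi\in\Sigma$. Take such a body $T$ that is symmetric with respect to $\{p_1=0\}$ and is not an ellipsoid. Set $L=\operatorname{diag}(\lambda,1,\dots,1)$. As $\lambda\to0$, one has $\eps_\Sigma(LT)=\eps_{L^{-1}\Sigma}(T)\to0$, while $d(LT)$ is constant. So the dependence on $\rho$ in (\ref{lin}) is necessary.
\end{remark}

\section{Stability from finitely many points in two dimensions. Proof of Theorem \ref{tD}}

We regard the support function as a function $h(\phi)$ of the angle of the vector $u(\phi)=(\cos\phi,\sin\phi)$. The total variation and the mean of a function $f$ on the circle are denoted by $\Var f$ and $\bar f$.

\begin{lemma}\label{var}
If $T\subset\rr^2$ is normalized, then $\Var(h\circ S_\xi-h)\le C\eps_\xi(T)$.
\end{lemma}

\begin{proof}
We may assume that $\eps=\eps_\xi(T)$ is small and that $\xi=(0,1)$. The function $f(\phi)=h(-\phi)-h(\phi)$ is odd, so we work on $(0,\pi)$. For almost every $\phi$ the point of $\partial T$ with normal $u(\phi)$ has abscissa $X(\phi)=h\cos\phi-h'\sin\phi$. Set
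$$Y(\phi)=X(-\phi)-X(\phi)=f\cos\phi-f'\sin\phi.$$
Let $u(\pm\phi_\pm(x))$, $\phi_\pm\in(0,\pi)$, be the normals at the upper and lower boundary points with abscissa $x$. By Corollary \ref{c5}, $|\phi_+-\phi_-|\le\eta:=C\eps$. The functions $\phi_\pm$ are non-increasing. So for almost every $\phi$, the number $|Y(\phi)|$ is the measure of the set of those $x$ for which $\phi$ lies between $\phi_+(x)$ and $\phi_-(x)$. For such $x$, and for $\phi\in[\eta,\pi-\eta]$, one has $\sin\phi_+(x)\le C\sin\phi$. Fubini's theorem gives
$$\int_\eta^{\pi-\eta}\frac{|Y|}{\sin\phi}\,d\phi\le C\eta\int\frac{dx}{\sin\phi_+(x)}\le C\eta\operatorname{length}(\partial T)\le C\eps.$$
The function $f$ is $C$-Lipschitz and vanishes at $0$ and $\pi$, so $|Y|\le C\sin\phi$. Hence the integral of $|Y|/\sin\phi$ over all of $(0,\pi)$ is $O(\eps)$.

Next, $(f/\sin\phi)'=-Y/\sin^2\phi$, and $|f(\pi/2)|\le C\eps$ by Corollary \ref{c5}. Integrating from $\pi/2$, we get
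$$\int_0^\pi\frac{|f|}{\sin\phi}\,d\phi\le\pi|f(\pi/2)|+\int_0^\pi\min(\phi,\pi-\phi)\frac{|Y|}{\sin^2\phi}\,d\phi\le C\eps.$$
It remains to note that $f'=(f\cos\phi-Y)/\sin\phi$.
\end{proof}

For $\Sigma=(\xi_1,\dots,\xi_m)$ and $L\in SL_2(\rr)$, let $\alpha_j(L)$ be twice the angle from $L\xi_1$ to $L\xi_j$.

\begin{lemma}\label{dio}
Almost every $\Sigma$ has the following property. For every compact set $\mathcal L\subset SL_2(\rr)$ and every $\lambda>3/(m-3)$ there is $c>0$ such that
$$\max_j|e^{ik\alpha_j(L)}-1|\ge ck^{-\lambda}\quad\text{for all }k\ge1,\ L\in\mathcal L.$$
\end{lemma}

\begin{proof}
It suffices to treat countably many pairs $(\mathcal L,\lambda)$, with $\mathcal L$ invariant under left multiplication by rotations. Fix one of them. Let $Z_k\subset(\mathbb{RP}^1)^m$ consist of the tuples $L^{-1}\Theta$, where $L\in\mathcal L$ and $\Theta$ is a tuple of lines with angles in $\frac\pi k\zz$, the first angle being zero.

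The set $Z_k$ is a union of $k^{m-1}$ uniformly Lipschitz images of $\mathcal L$, and $\dim SL_2=3$. So its $t$-neighborhood has measure at most $Ck^{m-1}t^{m-3}$. For $t=k^{-1-\lambda}$ this equals $Ck^{2-\lambda(m-3)}$, which is summable. Also, each $Z_k$ is compact and has measure zero. By the Borel--Cantelli lemma, for almost every $\Sigma$ there is $c>0$ with $\operatorname{dist}(\Sigma,Z_k)\ge ck^{-1-\lambda}$ for all $k$.

The maps $L\in\mathcal L$ are uniformly bi-Lipschitz on $\mathbb{RP}^1$. Hence for each $L$ and $k$ some $\alpha_j(L)$ is at distance at least $c'k^{-1-\lambda}$ from $\frac{2\pi}k\zz$.
\end{proof}

\begin{proof}[Proof of Statement 1)]
Fix $\Sigma$ as in Lemma \ref{dio} and numbers $\mu>\lambda>3/(m-3)$. Set $\eps=\eps_\Sigma(T)$. Normalize $T$ by a map $L\in\mathcal L$, and put $\alpha_j=\alpha_j(L)$. Rotation by $\alpha_j$ is a product of two of our reflections. So Lemma \ref{var} gives $\Var(h(\cdot+\alpha_j)-h)\le C\eps$.

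For an integer $R\ge1$ consider the distribution on the circle of $\sum n_j\alpha_j$, where the $n_j$ are independent and uniform in $\{1,\dots,\lceil R^\mu\rceil\}$. By Lemma \ref{dio}, its Fourier coefficients with $0<|k|\le R$ are $O(R^{\lambda-\mu})$. Let $\nu_R$ be its convolution power of a fixed order, so high that these coefficients are $O(R^{-2})$. By the Erd\H os--Tur\'an inequality, $\nu_R$ has discrepancy $O(1/R)$. Koksma's inequality then gives
$$\|\nu_R*f-\bar f\|_\infty\le C\Var f/R;$$
see \cite[chapter 2]{kn} for both inequalities. Set $P_Rf=\nu_R*\nu_R*f$. Then
$$\|P_Rf-\bar f\|_\infty\le\frac{C\Var f}R,\qquad\|P_Rh-\bar h\|_\infty\le\frac C{R^2},\qquad\Var(h-P_Rh)\le C\eps R^\mu.$$
For the second inequality, note that $h''+h$ is a positive measure of bounded mass. So $\Var h'\le C$, and $\Var(\nu_R*h)\le2\pi\|\nu_R*h'\|_\infty\le C/R$. The third holds because $P_Rh$ is an average of shifts of $h$ by sums of $O(R^\mu)$ angles $\alpha_j$.

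The operators $P_R$ commute, and $h-P_Rh$ has mean zero. Therefore
$$\|P_Rh-P_{2R}h\|_\infty=\|P_R(h-P_{2R}h)-P_{2R}(h-P_Rh)\|_\infty\le C\eps R^{\mu-1}.$$
Also $\|h-P_1h\|_\infty\le C\eps$. Summing, we get for every integer $i_0\ge0$
$$\log d(T)\le2\|h-\bar h\|_\infty\le C\eps\sum_{i=0}^{i_0}2^{i(\mu-1)}+C4^{-i_0}.$$
If $m\ge7$, take $\mu<1$ and let $i_0\to\infty$. If $m\le6$, then $\mu>1$, and the choice $2^{i_0}\asymp\eps^{-1/(1+\mu)}$ gives the bound $C\eps^{2/(1+\mu)}$. As $\mu\to3/(m-3)$, the exponent tends to $2(m-3)/m$.
\end{proof}

\begin{proof}[Proof of Statement 2)]
Let $U_j$ be the set of tuples $\Sigma$ for which some smooth strictly convex $2$-round body satisfies $\log d(T)>j\,\eps_\Sigma(T)^{1/j}$. It is open by Remark \ref{usc}. It contains all tuples with angles in $\pi\mathbb Q$, by the construction in the proof of Theorem \ref{tB}. So $\bigcap_jU_j$ is residual, and no H\"older estimate holds for its elements. The non-exceptional tuples also form a residual set, by Proposition \ref{count}.
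\end{proof}

\section{Stability from finitely many points in higher dimensions. Proof of Theorem \ref{tC}}

\subsection{Plan of proof}

Set $\eps=\eps_\Sigma(T)$. Normalize $T$ by a map $L\in\mathcal L$ and replace $\Sigma$ by $L\Sigma$. Then rescale $T$, by a bounded factor, so that on the unit sphere
$$\min h=1,\qquad\max h=1+\delta\le n+1.$$
Since $\log d(T)\le\delta$, we have to show that $\delta\le C\eps$. We assume that $\delta>0$. For $g\in O(n)$ let $\Delta_g=h\circ g-h$, a function on the unit sphere. One has
\begin{equation}\label{coc}
\Delta_{ab}=\Delta_a\circ b+\Delta_b,\qquad\max_{g\in SO(n)}\|\Delta_g\|_\infty=\delta.
\end{equation}
By Corollary \ref{c5}, a product $g$ of $\ell$ of our reflections has $\|\Delta_g\|_\infty\le C\ell\eps$. This is not enough, because finer approximations of a given rotation need longer products.

Step 1. We show that $\Delta_{S_\xi}$ satisfies a H\"older estimate with constant $O(\eps)$ on scales above $\sqrt\delta$. It follows that $\Delta_g$ is very small when $g$ is a commutator of two products close to the identity.

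Step 2. We approximate a rotation by one product of bounded length followed by such commutators. This is the Solovay--Kitaev scheme \cite{kit,dn}; see \cite{dol} for its use in dynamics. The contributions of the commutators form a convergent series.

Below, $C$ depends only on $n$.

\subsection{Proof of the H\"older estimate}

\begin{lemma}\label{hol}
Let $\xi\in\Sigma$, $S=S_\xi$ and $r\ge\sqrt\delta$. Then for unit vectors $u,u'$ with $|u-u'|\le r$,
$$|\Delta_S(u)-\Delta_S(u')|\le C\eps r^{1/40}.$$
\end{lemma}

\begin{proof}
Since $|\Delta_S|\le C\eps$, we may assume that $r$ is less than a small absolute constant. By Corollary \ref{c5}, Lemma \ref{l3} applies with $A=S$, $H=\xi^\perp$ and $C\eps$ in place of $\eps$. Moreover $|\tau(0)|\le C\eps$. We take $|\xi|=1$, which changes only the constants.

On the unit ball of $H$ the concave functions $f_\pm$ take values in $[0,2]$. So $|u_\pm(x)|\le C/t$ for $|x|\le1-t$. Statement 1) of Lemma \ref{l3} gives
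\begin{equation}\label{lip}
|\tau|\le C\eps t^{-2},\qquad\operatorname{Lip}\tau\le C\eps t^{-2}\qquad\text{on }\{|x|\le1-t\}.
\end{equation}
If a unit vector $v$ is an exterior normal at $p\in\partial T$, then
\begin{equation}\label{near}
|p-v|^2=|p|^2-2h(v)+1\le3\delta\le(2r)^2.
\end{equation}
One has $\Delta_S\circ S=-\Delta_S$. So we may assume that $\theta:=\la\xi,u\ra\ge0$.

Case 1): $\theta\ge r^{1/8}$. Let $\bar u$ be the projection of $u$ to $H$. Then $|\bar u|\le1-\frac12r^{1/4}$. Let $x_+,x_-\in\Omega$ be the projections of points of $\partial T$ with normals $u$ and $Su$. Inequality (\ref{e1}), applied to $u$ and to $Su$, gives
$$\theta\tau(x_-)\le-\Delta_S(u)\le\theta\tau(x_+).$$
The same holds for $u'$, with points $x_\pm'$ and a number $\theta'>0$, $|\theta'-\theta|\le r$. By (\ref{near}), all four points are within $3r$ of $\bar u$. So they lie in the ball $\{|x|\le1-t\}$ with $t=\frac14r^{1/4}$. By (\ref{lip}), both $\Delta_S(u)$ and $\Delta_S(u')$ are equal to $-\theta\tau(\bar u)+O(\eps r^{1/2})$.

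Case 2): $\theta<r^{1/8}$. It suffices to prove that
$$h(v)-h(Sv)\le C\eps r^{1/40}$$
for every unit vector $v$ with $\vartheta:=|\la\xi,v\ra|\le2r^{1/8}$, since this can be applied to $u$, $u'$, $Su$ and $Su'$. We may assume that $\vartheta>0$. Let $x$ be the projection of a point of $\partial T$ with normal $v$. Set $t=r^{1/20}$ and $s_0=1-2t$. By (\ref{near}), $1-t\le|x|\le1+\delta$. Hence $|s_0x|\le1-t$, and for $s\in[s_0,1]$
$$f_\pm(sx)^2\le(1+\delta)^2-(1-3t)^2\le9t.$$
Now (\ref{e1}), (\ref{e2}) and (\ref{lip}) give
$$h(v)-h(Sv)\le\vartheta|\tau(s_0x)|+C\eps\sqrt t\le C\eps\big(\vartheta t^{-2}+\sqrt t\,\big)\le C\eps r^{1/40}.\qedhere$$
\end{proof}

Let $W_\ell\subset SO(n)$ be the set of products of an even number, at most $\ell$, of the reflections $S_\xi$, $\xi\in\Sigma$. We equip $SO(n)$ with the operator norm metric and write $[a,b]=aba^{-1}b^{-1}$.

\begin{corollary}\label{comm}
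Let $a,b\in W_\ell$, $r\ge\sqrt\delta$, $|a-I|\le r$ and $|b-I|\le r$. Then $\|\Delta_{[a,b]}\|_\infty\le C\eps\ell r^{1/40}$.
\end{corollary}

\begin{proof}
By (\ref{coc}), the functions $\Delta_a$ and $\Delta_b$ satisfy the estimate of Lemma \ref{hol} with an extra factor $\ell$. It remains to use the identity
$$\Delta_{[a,b]}\circ ba=h\circ ab-h\circ ba=(\Delta_a\circ b-\Delta_a)-(\Delta_b\circ a-\Delta_b).\qedhere$$
\end{proof}

\subsection{Proof of the linear estimate}

Set $\nu=n(n-1)/2$. The next claim is the only place where we use that $n\ge3$.

\medskip
{\bf Claim 2.} {\it There is $r_0=r_0(n)\in(0,1)$ with the following property. Let $r\le r_0$, and let $W$ be an $r$-net in $SO(n)$. Then every $g\in SO(n)$ with $|g-I|\le r$ is within $r^{4/3}$ of a product of $\nu$ commutators $[a,b]$, where $a,b\in W$ and $|a-I|,|b-I|\le C\sqrt r$.}

\begin{proof}
Let $E_{ij}=e_ie_j^t-e_je_i^t$. Write $g=I+\sum_{i<j}t_{ij}E_{ij}+O(r^2)$ with $t_{ij}=O(r)$. For each pair $i<j$ choose $k\ne i,j$. Then $E_{ij}=E_{ik}E_{kj}-E_{kj}E_{ik}$. So $t_{ij}E_{ij}=XY-YX$ with skew-symmetric $X,Y=O(\sqrt r)$.

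Choose $a,b\in W$ within $r$ of $e^X$ and $e^Y$. Then $a=I+X+O(r)$ and $b=I+Y+O(r)$. Hence
$$[a,b]=I+(ab-ba)a^{-1}b^{-1}=I+t_{ij}E_{ij}+O(r^{3/2}).$$
The product of these commutators is $g+O(r^{3/2})$. For small $r$ the error is at most $r^{4/3}$.
\end{proof}

By Lemma \ref{dense}, for each $L\in\mathcal L$ finitely many even products of the reflections $S_{L\xi}$ form an $r_0/2$-net in $SO(n)$. The same products form an $r_0$-net for all nearby $L$. By compactness of $\mathcal L$, there is a number $\ell_0$, depending only on $\rho$ and the original set $\Sigma$, such that $W_{\ell_0}$ is an $r_0$-net. Set
$$r_k=r_0^{(4/3)^k},\qquad\ell_k=(4\nu+1)^k\ell_0.$$
We show by induction that every $g\in SO(n)$ has approximations $w_k\in W_{\ell_k}$ with $|w_k-g|\le r_k$. Suppose that this holds for $k$, so that $W_{\ell_k}$ is an $r_k$-net. Apply Claim 2 to $w_k^{-1}g$. We obtain $w_{k+1}$ by multiplying $w_k$ by $\nu$ commutators of elements of $W_{\ell_k}$, each element being within $C\sqrt{r_k}$ of the identity.

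Let $k_0$ be the first index with $(n+1)r_{k_0}\le\delta/2$. For $k<k_0$ one has $\sqrt\delta\le C\sqrt{r_k}$, so Corollary \ref{comm} applies to the commutators of step $k$. The function $h$ is $(n+1)$-Lipschitz. Therefore (\ref{coc}) gives
$$\|\Delta_g\|_\infty\le\|\Delta_{w_{k_0}}\|_\infty+\frac\delta2\le C\eps\ell_0+C\eps\sum_{k=0}^\infty\ell_kr_k^{1/80}+\frac\delta2.$$
The numbers $\ell_k$ grow exponentially and the numbers $r_k$ decay doubly exponentially. So the sum is at most $C\ell_0$. Taking the maximum over $g$, we get $\delta\le C\ell_0\eps+\delta/2$. Hence $\delta\le2C\ell_0\eps$. Theorem \ref{tC} is proved.

\end{document}
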